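\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{exm}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title{First order covariance inequalities with a sharp remainder,\\ in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the covariance inequality of Ernst, Reinert and Swan from univariate targets to arbitrary laws on $\R^d$, and we strengthen it by a remainder term. The remainder is an explicit weighted $L^2$ distance to the extremal functions, and its constant is optimal in every dimension. It follows that the squared $L^1$ distance to the extremal functions is at most $d+1$ times the deficit in the variance bound. The best such constant equals $1$ for $d=1$, always lies in $[d,d+1]$, and is $d+1-O(1/d)$. As a corollary we determine the dependence on the dimension in the stability theorem of Machado and Ramos for the Brascamp--Lieb inequality. For log-concave targets we also improve Cacoullos' bound by a factor which does not depend on the dimension. The proofs apply a second order Stein operator, taken from the recent work on the logarithmic Brunn--Minkowski inequality, to an auxiliary law on $\R^{d+1}$.
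\end{abstract}

\section{Introduction}

Bounds on the variance of a function of a random variable in terms of its derivative have a long history. The model result is Chernoff's inequality \cite{C81}, according to which $\Var[g(N)]\le\E[g'(N)^2]$ for a standard normal $N$. Cacoullos \cite{C82} treated other targets by inserting the Stein kernel as a weight (see also \cite{Sau}). The Brascamp--Lieb inequality \cite{BL} states that, if $X$ has density $e^{-V}$ on $\R^d$ with $\nabla^2V\succ0$, then
\begin{equation}\label{eq:BL}
\Var[g(X)]\le\E\big[\nabla g(X)^T(\nabla^2V(X))^{-1}\nabla g(X)\big].
\end{equation}
In dimension one these bounds belong to a single family, indexed by a monotone function $h$. The family goes back to Klaassen \cite{K85}, and Ernst, Reinert and Swan gave it the following form. Here $\Delta^0$ is the derivative, $\Delta^{\pm1}$ are the forward and backward differences, and $\mathcal L_p^\ell h$ is the solution of the Stein equation $\Delta^\ell(p\,\mathcal L_p^\ell h)=(h-\E[h(X)])p$ without boundary terms.

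\begin{thm}[{\cite[Theorem 3.5]{ERS}}]\label{thm:ERS}
Let $X$ have a density $p$ supported on an interval of $\R$ (then $\ell=0$) or of $\mathbb Z$ (then $\ell=\pm1$). Let $h\in L^1(p)$ satisfy $\Delta^{-\ell}h<0$. Then, for all sufficiently regular $f,g$,
\begin{equation}\label{eq:ERS}
|\Cov[f(X),g(X)]|\le\sqrt{\cE_h(f)\cE_h(g)},\qquad
\cE_h(g)=\E\left[(\Delta^{-\ell}g(X))^2\,\frac{-\mathcal L_p^\ell h(X)}{\Delta^{-\ell}h(X)}\right],
\end{equation}
with equality when $f$ and $g$ are affine functions of $h$.
\end{thm}

Later work has gone in two directions. The first is the dimension. Fathi \cite{F} used the moment maps of \cite{CK} to prove Cacoullos' upper bound on $\R^d$ for densities with a $C^2$ moment map, and the matching lower bound is in \cite{CTZ}. On $\mathbb Z^d$, Brascamp--Lieb inequalities are proved in \cite{CW} under log-concavity assumptions.

The second direction is the size of the \emph{deficit}, the difference between the two sides of the variance bound. In dimension one it is expanded in terms of higher derivatives in \cite{ERS2}. For \eqref{eq:BL}, remainder terms are given in \cite{BGG}, and for even measures and functions in \cite{Ko}. Cordero-Erausquin \cite{CE} bounds the distance to the extremal functions by the deficit, with a constant which depends on $V$. To our knowledge the strongest result which is uniform in $V$ is that of Machado and Ramos \cite{MR}:
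\begin{equation}\label{eq:MR}
\inf_{\alpha\in\R,\,\theta\in\R^d}\big(\E|g(X)-\alpha-\theta\cdot\nabla V(X)|\big)^2\le C(d)\times\text{(deficit in \eqref{eq:BL})}.
\end{equation}
They also show that $L^1$ cannot be replaced by $L^r$ for any $r>1$. Their constant $C(d)$ is inherited from the stability theory of the Pr\'ekopa--Leindler inequality and is left unspecified. In \cite{BQR} an $L^2$ version is obtained, with the explicit choice $\theta=\Cov[g(X),X]$, under an additional assumption and again with constants depending on $V$.

The present paper makes two kinds of contribution. Throughout we write
\[
\|g\|_h=\inf_{\alpha\in\R,\,\theta\in\R^d}\E|g(X)-\alpha-\theta\cdot h(X)|.
\]
\begin{itemize}
\item \emph{Covariance inequalities.} We define $\cE_h$ for any random vector $X$ in $\R^d$, whether continuous, discrete or singular, and for any injective $h$ such that $h(X)$ is integrable and non-degenerate. We then prove (Theorem \ref{thm:cov}) that
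\begin{equation}\label{eq:intro}
|\Cov[f(X),g(X)]|+\frac{\|f\|_h\|g\|_h}{d+1}\le\sqrt{\cE_h(f)\cE_h(g)}.
\end{equation}
This follows from a stronger bound with an explicit weighted $L^2$ remainder (Theorem \ref{thm:var}). For $d=1$ the right hand side is that of \eqref{eq:ERS}, and $d+1$ can be replaced by $1$. A special case is \eqref{eq:MR} with $C(d)=d+1$ and $\theta=\Cov[g(X),X]$.
\item \emph{The constants.} The constant in the weighted remainder is optimal for every $d$, and $d+1$ is optimal up to an additive $O(1/d)$ (Theorem \ref{thm:sharp}). For log-concave targets and $h=\mathrm{Id}$ we obtain an unweighted $L^2$ remainder with a universal constant (Theorem \ref{thm:lc}).
\end{itemize}

Our main tool is a tensor estimate from OpenAI's proof of the logarithmic Brunn--Minkowski conjecture \cite{OAI}. That proof concerns even measures; Liu, Sun and Xiong \cite{LSX} carried the method over to centered ones. We reprove what we need from these works in Section \ref{sec:second}. The new steps are a lifting of the target to $\R^{d+1}$ and a choice of test field for which the Stein kernel of the lifted law drops out of the final bound.

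Section \ref{sec:stein} defines the energies $\cE_h$ and the second order Stein operator. Section \ref{sec:cov} contains the covariance inequalities. Section \ref{sec:weights} treats particular choices of $h$ and the optimality of the constants. Two approximation arguments are deferred to the Appendix.

\section{Stein differentiation in $\R^d$}\label{sec:stein}

We work under the following assumption.

\medskip
\noindent\textbf{Assumption A.} The random vector $X$ takes its values in a Borel set $\mathcal S\subset\R^d$. The map $h:\mathcal S\to\R^d$ is Borel and injective, $\E|h(X)|<\infty$, and the law of $h(X)$ is not carried by an affine hyperplane.

\subsection{Moment maps and energies}

Put $Y=h(X)-\E[h(X)]$. By the main theorem of \cite{CK} there is a convex function $\varphi:\R^d\to\R\cup\{\infty\}$ such that $e^{-\varphi}$ is a probability density and
\[
\nabla\varphi(Z)\text{ has the law of }Y\text{ when }Z\sim e^{-\varphi}.
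\]
It can be chosen lower semicontinuous with an $\mathcal H^{d-1}$-null set of discontinuities, and it is then unique up to translation. It is called the \emph{moment map} of $Y$.

For any convex $\varphi$ let $\Omega$ be the interior of $\{\varphi<\infty\}$. On $\Omega$ the distributional Hessian is a measure $D^2\varphi=H\,m$, where $m=\tr D^2\varphi$ and $H$ is a field of positive semidefinite matrices.

\begin{defn}[Energy]\label{def:energy}
If $G\in L^1_{\rm loc}(\Omega)$ has distributional gradient $DG=H\xi\,m$ for some Borel vector field $\xi$, set
\[
\cE_\varphi(G)=\int_\Omega\xi^TH\xi\;e^{-\varphi}\,\mathrm dm.
\]
Otherwise set $\cE_\varphi(G)=\infty$. Under Assumption A, for Borel $g:\mathcal S\to\R$, set $\cE_h(g)=\cE_\varphi(G)$, where $\varphi$ is the moment map of $Y$ and $G=g\circ h^{-1}(\E[h(X)]+\nabla\varphi)$.
\end{defn}

The value does not depend on the choice of $\xi$, which plays the role of the derivative of $g$ with respect to $h$. Note that $(G(Z),\nabla\varphi(Z))$ has the law of $(g(X),Y)$.

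\begin{exm}[Univariate targets]\label{ex:1d}
In the setting of Theorem \ref{thm:ERS} the two definitions of $\cE_h$ agree. Both are invariant under $h\mapsto-h$, so let $h$ be increasing. The monotone change of variable from $z$ to $x$ carries $m=\varphi''$ to the measure with density $\Delta^{-\ell}h$, and $\xi$ to $\Delta^{-\ell}g/\Delta^{-\ell}h$. It carries $e^{-\varphi(z)}=\E[\varphi'(Z)\mathbb I[Z>z]]$ to $-p(x)\mathcal L_p^\ell h(x)$.
\end{exm}

\begin{exm}[Smooth targets]\label{ex:smooth}
If $\varphi$ is $C^2$ with $\nabla^2\varphi\succ0$ and $G$ is locally Lipschitz, then $\cE_\varphi(G)=\E[(\nabla G^T(\nabla^2\varphi)^{-1}\nabla G)(Z)]$. For centered $X$ and $h=\mathrm{Id}$ this is $\E[(\nabla g^T\tau\nabla g)(X)]$, where $\tau=\nabla^2\varphi\circ(\nabla\varphi)^{-1}$ is the Stein kernel of \cite{F}.
\end{exm}

\begin{exm}[Discrete targets]\label{ex:discrete}
Suppose that the values $y_i=h(x_i)-\E[h(X)]$ of $Y$ form a locally finite set. Then $\Omega$ is tiled by convex cells $\Omega_i$ on which $\varphi$ is affine with slope $y_i$. On a common face with unit normal $\nu=(y_i-y_j)/|y_i-y_j|$ we have $D^2\varphi=|y_i-y_j|\nu\nu^T\mathcal H^{d-1}$ and $DG=(g(x_i)-g(x_j))\nu\,\mathcal H^{d-1}$. Hence
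\[
\cE_h(g)=\sum_{i<j}\frac{(g(x_i)-g(x_j))^2}{|y_i-y_j|}\int_{\Omega_i\cap\Omega_j}e^{-\varphi}\,\mathrm d\mathcal H^{d-1}.
\]
For finite support these weights appear in \cite{BR}, in the Hessian used to compute $\varphi$ numerically.
\end{exm}

\begin{lma}[Extremal functions]\label{lem:ext}
If $\E|h(X)|^2<\infty$ then $\cE_h(\alpha+\theta\cdot h)=\Var[\theta\cdot h(X)]$.
\end{lma}

\begin{proof}
Here $\xi=\theta$, and we may take $|\theta|=1$. By Fubini's theorem it suffices to show that $\int e^{-\varphi}\,\mathrm d\varphi'=\int(\varphi')^2e^{-\varphi}$ along almost every line parallel to $\theta$. On such a line the right hand side is finite, and $e^{-\varphi}$ tends to $0$ at both ends of its support. Integrate by parts. Near the right end, $0\le\varphi'(t)e^{-\varphi(t)}\le\int_t^\infty(\varphi')^2e^{-\varphi}\to0$, and the left end is symmetric.
\end{proof}

\subsection{A second order Stein operator}\label{sec:second}

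Call a density $e^{-V}$ on $\R^N$ \emph{regular} if $V$ is smooth and $\nabla^2V\succeq\varepsilon I$ for some $\varepsilon>0$. In this subsection $W$ has a regular density and, after a translation, mean $0$. Functions under $\E$ are evaluated at $W$, subscripts on scalar functions denote derivatives, and repeated indices are summed. The adjoint of $\partial_j$ is $\delta_j=V_j-\partial_j$, which is minus the canonical Stein operator. It satisfies
\begin{equation}\label{eq:comm}
\partial_k\delta_j=\delta_j\partial_k+V_{jk}.
\end{equation}

\begin{lma}[The Stein kernel of the moment map]\label{lem:kernel}
There is a smooth bounded field $\tau$ of symmetric positive definite matrices such that $\delta_j\tau_{ij}=x_i$ and $C_{ijk}:=\tau_{ka}\partial_a\tau_{ij}$ is symmetric in $i,j,k$. Moreover $\E[(\theta^T\tau\theta)^2]\le c_0\Var[\theta\cdot W]^2$ for all $\theta$, with $c_0$ universal.
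\end{lma}

The proof is in the Appendix. Define
\[
\cA u=\delta_i(\tau_{ij}u_j)=x_ju_j-\tau_{ij}u_{ij},\qquad\cA_2=\cA(\cA-1).
\]
Inequality \eqref{eq:tensor} below is the tensor estimate of \cite{OAI}; see also \cite{LSX}. We arrange the computation so that it gives \eqref{eq:quarter} as well.

\begin{lma}[Tensor estimate]\label{lem:tensor}
For $u\in C_c^\infty(\R^N)$ put $\eta=\tau\nabla^2u$, $B=\eta\tau$, $v_i=\delta_jB_{ij}$ and $f=\delta_iv_i$. Then $f=\cA_2u$ and
\begin{align}
\E[f^2]&\ge\E[v^T\nabla^2V\,v]+\E[\tr(\nabla^2V\,B\tau^{-1}B)],\label{eq:tensor}\\
4\,\E[f^2]&\ge\E[uf]=\E[\tr\eta^2]\ge0.\label{eq:quarter}
\end{align}
\end{lma}

\begin{proof}
By Lemma \ref{lem:kernel},
\[
v_i=\tau_{ib}u_{ab}x_a-C_{iab}u_{ab}-\tau_{ib}\tau_{aj}u_{abj}=\tau_{ib}q_b,\qquad\text{where }q=\cA u-u.
\]
Hence $f=\cA_2u$, and $\E[uf]=\E[u_{ij}B_{ij}]=\E[\tr\eta^2]$. Let $P_{ik}=\partial_kv_i$. The matrix $(P\tau)_{il}=C_{ibl}q_b+(\tau\nabla^2q\,\tau)_{il}$ is symmetric, and so is $\eta\tau$. On matrix fields with this property $\langle P,\eta\rangle=\E[\tr(P\eta)]$ is an inner product, because conjugation by $\tau^{1/2}$ makes them symmetric.

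Put $Q=\E[\tr(\nabla^2V\,B\tau^{-1}B)]\ge0$, and note that $B\tau^{-1}B=\eta B=\eta^2\tau$. Three applications of \eqref{eq:comm} give
\begin{align}
\E[f^2]&=\|P\|^2+\E[v^T\nabla^2V\,v],\label{eq:bochner}\\
\langle P,\eta\rangle&=\E[\partial_k(\delta_jB_{ij})\,\eta_{ki}]=\E[\partial_kB_{ij}\,\partial_j\eta_{ki}]+Q,\nonumber\\
\|\eta\|^2&=\E[\partial_k(\delta_j\tau_{ij})\,(\eta^2)_{ki}]=\E[\partial_k\tau_{ij}\,\partial_j(\eta^2)_{ki}]+Q.\nonumber
\end{align}
Thus $2\langle P,\eta\rangle-\|\eta\|^2-Q=\E[J]$, where $J=2\,\partial_kB_{ij}\,\partial_j\eta_{ki}-\partial_k\tau_{ij}\,\partial_j(\eta^2)_{ki}$.

We claim that $J\ge0$. A linear change of variables $x\mapsto Lx$, $\tau\mapsto L\tau L^T$ preserves $J$ and the symmetry of $C$. At a given point we may therefore assume that $\tau=I$ and $\nabla^2u=\mathrm{diag}(\lambda_i)$. Suspend the summation convention and put $S_{ijk}=u_{ijk}+\lambda_iC_{ijk}$. Then
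\[
\partial_k\tau_{ij}=C_{ijk},\quad\partial_j\eta_{ki}=S_{ijk},\quad\partial_kB_{ij}=u_{ijk}+(\lambda_i+\lambda_j)C_{ijk},\quad\partial_j(\eta^2)_{ki}=(\lambda_i+\lambda_k)S_{ijk}.
\]
Since $S_{ijk}$ is symmetric in $j,k$,
\[
J=\sum_{i,j,k}S_{ijk}\big(2u_{ijk}+(\lambda_i+2\lambda_j-\lambda_k)C_{ijk}\big)
=\sum_{i,j,k}S_{ijk}(S_{ijk}+S_{jik})=\frac12\sum_{i,j,k}(S_{ijk}+S_{jik})^2.
\]
This proves the claim, so $2\langle P,\eta\rangle\ge\|\eta\|^2+Q$. Expanding $\|P-\eta\|^2\ge0$ gives $\|P\|^2\ge Q$, and the Cauchy--Schwarz inequality gives $2\|P\|\ge\|\eta\|$. Both assertions now follow from \eqref{eq:bochner}.
\end{proof}

The next lemma says that the Stein equation $\cA_2u=F$ has approximate solutions whenever $F$ is orthogonal to the affine functions. Its density statement is also from \cite{OAI}, where it is proved differently.

\begin{lma}[Range of the operator]\label{lem:range}
The operators $\cA$ and $\cA_2$ are essentially self-adjoint on $C_c^\infty\subset L^2(e^{-V})$, and their closures satisfy $\cA_2=\cA(\cA-1)$. The kernel of $\cA_2$ is the space of affine functions, and $\cA_2C_c^\infty$ is dense in its orthogonal complement.
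\end{lma}

\begin{proof}
Since $\tau$ is bounded, the Riemannian metric $\tau^{-1}$ on $\R^N$ is complete, and $\cA$ is its Laplacian weighted by the measure $e^{-V}\mathrm dx$. On a complete manifold all powers of a weighted Laplacian are essentially self-adjoint on $C_c^\infty$ (apply \cite{PRC} to $d+d^*$, with the weight absorbed in the fibre metric). Thus $C_c^\infty$ is a core for $\cA^2$, and hence for $\cA^2-\cA$, whose graph norm is equivalent.

Affine functions are orthogonal to every $\delta_i\delta_jB_{ij}$, so they lie in the kernel. Conversely, let $\cA_2u=0$ and take $u_n\in C_c^\infty$ with $u_n\to u$ and $\cA_2u_n\to0$. The equality in \eqref{eq:quarter} shows that $\nabla^2u_n\to0$ in $L^2_{\rm loc}$, so $u$ is affine. The density statement follows by self-adjointness.
\end{proof}

\section{Covariance inequalities with a remainder}\label{sec:cov}

We begin with a bound of Cram\'er--Rao type for the deficit in the Brascamp--Lieb inequality. For a vector field $\beta$ we write $(D\beta)_{ij}=\partial_j\beta_i$.

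\begin{prop}[Cram\'er--Rao type bound for the deficit]\label{prop:CR}
In the setting of Section \ref{sec:second}, let $M$ be a continuous matrix field with $0\prec M\preceq\nabla^2V$. Let $F\in L^2(e^{-V})$ be smooth, and let $F^\perp$ be its component orthogonal to the affine functions. For a smooth vector field $\beta$ put
\[
I(\beta)=\E\big[\beta^TM^{-1}\beta+\tr(\tau\,D\beta^TM^{-1}D\beta)\big].
\]
If $I(\beta)$ and $\E[\nabla F^TM^{-1}\nabla F]$ are finite, then
\begin{equation}\label{eq:CR}
\E[\beta^TM^{-1}\nabla F]^2\le\big(\E[\nabla F^TM^{-1}\nabla F]-\E[(F^\perp)^2]\big)\,I(\beta).
\end{equation}
\end{prop}

\begin{proof}
Take $u,B,v,f$ as in Lemma \ref{lem:tensor} and put $r=M^{-1}\nabla F-v$. Integration by parts gives
$\E[\beta^TM^{-1}\nabla F]=\E[\beta\cdot r]+\E[\tr(D\beta^TB)]$. The trace is the Hilbert--Schmidt product of $M^{-1/2}D\beta\,\tau^{1/2}$ and $M^{1/2}B\tau^{-1/2}$. By the Cauchy--Schwarz inequality,
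\[
\E[\beta^TM^{-1}\nabla F]^2\le I(\beta)\;\E\big[r^TMr+\tr(MB\tau^{-1}B)\big].
\]
Expand $r^TMr$ and use $\E[\nabla F\cdot v]=\E[Ff]$, $M\preceq\nabla^2V$ and \eqref{eq:tensor}. The last expectation is then at most
$\E[\nabla F^TM^{-1}\nabla F]-2\E[Ff]+\E[f^2]$. By Lemma \ref{lem:range} we can let $f\to F^\perp$ in $L^2$.
\end{proof}

Now let $e^{-\varphi}$ be any log-concave probability density on $\R^d$, and let $Z\sim e^{-\varphi}$. Recall that $Z$ and $\varphi(Z)$ have moments of all orders. Our weight is
\begin{equation}\label{eq:w}
w(z)=1+\E[\varphi(Z)]-\varphi(z)+\nabla\varphi(z)\cdot(z-\E[Z]).
\end{equation}
It satisfies
\begin{equation}\label{eq:wmean}
w\ge1\qquad\text{and}\qquad\E[w(Z)]\le d+1.
\end{equation}
The first bound holds because $\varphi(z)+\nabla\varphi(z)\cdot(\E[Z]-z)\le\varphi(\E[Z])\le\E[\varphi(Z)]$. For the second, use polar coordinates about $\E[Z]$ and the inequality $\int_0^R r^d(\partial_r\varphi)e^{-\varphi}\,\mathrm dr\le d\int_0^Rr^{d-1}e^{-\varphi}\,\mathrm dr$.

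To a function $G\in L^2(e^{-\varphi})$ we associate
\begin{equation}\label{eq:Pi}
\Pi G=\alpha+\theta\cdot\nabla\varphi,\qquad\alpha=\E[G(Z)]-\Cov[G(Z),\varphi(Z)],\quad\theta=\Cov[G(Z),Z].
\end{equation}

\begin{thm}[Variance bound with remainder]\label{thm:var}
Let $e^{-\varphi}$ be a log-concave probability density on $\R^d$. If $\cE_\varphi(G)<\infty$, then $G\in L^2(e^{-\varphi})$ and
\begin{equation}\label{eq:main}
\Var[G(Z)]+\E\left[\frac{(G(Z)-\Pi G(Z))^2}{w(Z)}\right]\le\cE_\varphi(G).
\end{equation}
\end{thm}

\begin{proof}
We assume that $\varphi$ is smooth, that $c^{-1}I\preceq\nabla^2\varphi\preceq cI$ for some $c$, and that $G\in C_c^\infty$. The Appendix removes these restrictions.

\emph{Step 1: normalisation.} Write $\mathcal D=\cE_\varphi(G)-\Var[G(Z)]$. By the Stein identity $\E[\nabla G]=\E[G\nabla\varphi]$, subtracting an affine function of $\nabla\varphi$ from $G$ does not change $\mathcal D$. Since $\E[\nabla\varphi]=\E[\varphi\nabla\varphi]=0$ and $\E[Z\nabla\varphi^T]=I$, the map $\Pi$ fixes such functions. We replace $G$ by $G-\Pi G$. The new $G$ is smooth with bounded gradient, and
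\begin{equation}\label{eq:norm}
\Cov[G(Z),Z]=0,\qquad\Cov[G(Z),\varphi(Z)]=\E[G(Z)].
\end{equation}
We have to show that $\E[G^2/w]\le\mathcal D$.

\emph{Step 2: the lifted law.} Fix $\kappa>0$. For $(z,t)\in\R^{d+1}$ and $\varepsilon\ge0$ put
\[
s(z,t)=e^{\kappa(\varphi(z)-t)},\qquad V_\varepsilon(z,t)=t+s(z,t)+\frac\varepsilon2(|z|^2+t^2).
\]
Let $\E_\varepsilon$ denote expectation when $W=(Z,T)$ has density proportional to $e^{-V_\varepsilon}$. This density is regular for $\varepsilon>0$. For $\varepsilon=0$, the change of variable $t\mapsto s$ shows that $Z\sim e^{-\varphi}$ and that $s$ is an independent gamma variable with shape $1/\kappa$ and scale $1$. In particular
\begin{equation}\label{eq:gamma}
T=\varphi(Z)-\kappa^{-1}\log s,\quad\E_0[\kappa s]=1,\quad\E_0[(\kappa s)^2]=\kappa+1,\quad\Cov_0[s,\log s]=1.
\end{equation}
By dominated convergence, $\E_\varepsilon\to\E_0$ as $\varepsilon\to0$ on all functions bounded by a polynomial in $|z|,|t|,s$. This covers the limits taken below.

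With $n=(\nabla\varphi,-1)$ we have $\nabla s=\kappa s\,n$, and we choose
\[
M=\nabla^2s=\kappa s\begin{pmatrix}\nabla^2\varphi&0\\0&0\end{pmatrix}+\kappa^2s\,nn^T.
\]
Then $0\prec M\preceq\nabla^2V_\varepsilon$. For $a,a'\in\R^d$ and $b,b'\in\R$,
\begin{equation}\label{eq:Minv}
\big((a,0)+bn\big)^TM^{-1}\big((a',0)+b'n\big)=\frac{a^T(\nabla^2\varphi)^{-1}a'}{\kappa s}+\frac{bb'}{\kappa^2s}.
\end{equation}

\emph{Step 3: the lifted function.} Let $F=\kappa s\,G(z)$, so that $\nabla F=\kappa s(\nabla G,0)+\kappa^2sG\,n$. From \eqref{eq:gamma} and \eqref{eq:Minv},
\[
\E_0[\nabla F^TM^{-1}\nabla F]=\cE_\varphi(G)+\kappa\E[G^2],\qquad\Var_0[F]=\Var[G]+\kappa\E[G^2].
\]
By \eqref{eq:norm}, both $\Cov_0[F,Z]=\Cov[G,Z]$ and $\Cov_0[F,T]=\Cov[G,\varphi]-\E[G]$ vanish. Since
$\E_\varepsilon[(F^\perp)^2]=\Var_\varepsilon[F]-\Cov_\varepsilon[F,W]^T\Cov_\varepsilon[W]^{-1}\Cov_\varepsilon[F,W]$, we obtain
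\begin{equation}\label{eq:step3}
\lim_{\varepsilon\to0}\Big(\E_\varepsilon[\nabla F^TM^{-1}\nabla F]-\E_\varepsilon[(F^\perp)^2]\Big)=\mathcal D.
\end{equation}

\emph{Step 4: the test field.} Let $k\in C_c^\infty(\R^d)$, viewed as a function of $(z,t)$, and let $\beta=k\nabla s$. By \eqref{eq:Minv},
\begin{equation}\label{eq:pair}
\beta^TM^{-1}\nabla F=\kappa s\,kG,\qquad\beta^TM^{-1}\beta=k^2s.
\end{equation}
Since $D\beta=kM+\nabla s\nabla k^T$, we also have
\[
D\beta^TM^{-1}D\beta=k^2M+k(\nabla s\nabla k^T+\nabla k\nabla s^T)+s\,\nabla k\nabla k^T.
\]
With $c_k=c\sup|\nabla k|^2$, the last term is at most $(c_k/\kappa)M$. Let $\tau$ be the kernel of Lemma \ref{lem:kernel} for $V_\varepsilon$, $\varepsilon>0$. It follows that
\[
\tr(\tau\,D\beta^TM^{-1}D\beta)\le\tr(\tau\,D\tilde\beta),\qquad\text{where }\tilde\beta=(k^2+c_k/\kappa)\nabla s.
\]
The Stein identity now removes the kernel:
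\[
\E_\varepsilon[\tr(\tau\,D\tilde\beta)]=\E_\varepsilon[\tilde\beta\cdot(W-\E_\varepsilon[W])].
\]
It applies to $\tilde\beta$ by a cutoff, because $\tau$ is bounded and $D\tilde\beta$ and $(1+|W|)|\tilde\beta|$ are integrable. Moreover, by \eqref{eq:gamma},
\[
\E_0[\nabla s\cdot(W-\E_0[W])\mid Z]=\nabla\varphi(Z)\cdot(Z-\E[Z])-(\varphi(Z)-\E[\varphi(Z)])+1=w(Z).
\]
Therefore
\begin{equation}\label{eq:step4}
\limsup_{\varepsilon\to0}I(\beta)\le\E[k^2w]+\kappa^{-1}\big(\E[k^2]+c_k\E[w]\big).
\end{equation}

\emph{Step 5: conclusion.} Insert \eqref{eq:step3}, \eqref{eq:pair} and \eqref{eq:step4} into \eqref{eq:CR}. Letting $\varepsilon\to0$ and then $\kappa\to\infty$ gives
\[
\E[kG]^2\le\mathcal D\,\E[k^2w].
\]
Take $k=\chi G/w$ with $\chi\in C_c^\infty$ and $0\le\chi\le1$. Then $\E[k^2w]\le\E[kG]=\E[\chi G^2/w]$, so $\E[\chi G^2/w]\le\mathcal D$. Let $\chi\uparrow1$.
\end{proof}

\begin{rmk}
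As $\kappa\to\infty$ the lifted law tends to the density $e^{-t}$ on the epigraph of $\varphi$. The number $w(z)$ is the vertical distance from the barycentre of this law to the tangent plane at $z$. So $w$ plays the role which the support function has in the logarithmic Brunn--Minkowski inequality.
\end{rmk}

Under Assumption A, write $R_h(g)=\E[(G-\Pi G)^2(Z)/w(Z)]$, with $\varphi$ and $G$ as in Definition \ref{def:energy}.

\begin{thm}[Covariance inequality]\label{thm:cov}
Under Assumption A, all $f,g$ of finite energy satisfy
\begin{equation}\label{eq:cov}
|\Cov[f(X),g(X)]|+\sqrt{R_h(f)R_h(g)}\le\sqrt{\cE_h(f)\cE_h(g)},\qquad R_h(g)\ge\frac{\|g\|_h^2}{d+1}.
\end{equation}
In particular \eqref{eq:intro} holds. If $\E|h(X)|^2<\infty$, then $\Var[g(X)]=\cE_h(g)$ if and only if $g(X)$ is almost surely an affine function of $h(X)$.
\end{thm}

\begin{proof}
By two applications of the Cauchy--Schwarz inequality, the left hand side of the first bound is at most
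$(\Var[f(X)]+R_h(f))^{1/2}(\Var[g(X)]+R_h(g))^{1/2}$. Now apply Theorem \ref{thm:var}. For the second bound, $(\E|G-\Pi G|)^2\le\E[w]\,R_h(g)$, and we use \eqref{eq:wmean}. The equality case follows from \eqref{eq:main} and Lemma \ref{lem:ext}.
\end{proof}

In dimension one, the positive covariance kernel used in \cite{ERS} gives the exact $L^1$ constant.

\begin{prop}[Univariate targets]\label{prop:1d}
Under Assumption A with $d=1$, and in particular in the setting of Theorem \ref{thm:ERS}, all $f,g$ of finite energy satisfy
\begin{equation}\label{eq:1d}
|\Cov[f(X),g(X)]|+\|f\|_h\|g\|_h\le\sqrt{\cE_h(f)\cE_h(g)}.
\end{equation}
\end{prop}

\begin{proof}
As above it suffices to treat $f=g$. Here $m=\varphi''$ and $DG=\xi m$. Let $\Phi$ be the distribution function of $Z$, let $z_0$ be its median, and put $K(z,z')=\Phi(z\wedge z')(1-\Phi(z\vee z'))$. By Hoeffding's identity,
\[
\int K(z,\cdot)\,\mathrm dm=\Cov[\mathbb I[Z>z],\varphi'(Z)]=e^{-\varphi(z)},\qquad\Var[G(Z)]=\iint K(z,z')\xi(z)\xi(z')\,\mathrm dm\,\mathrm dm.
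\]
The double integral converges absolutely, by the first identity and $\cE_\varphi(G)<\infty$. Put $\omega=\min(\Phi,1-\Phi)=2K(z_0,\cdot)$. It is $m$-integrable, and $K(z,z')\ge\omega(z)\omega(z')$. If $\theta$ denotes the average of $\xi$ with respect to $\omega m$, then
\begin{align*}
\cE_\varphi(G)-\Var[G(Z)]&=\frac12\iint K(z,z')(\xi(z)-\xi(z'))^2\,\mathrm dm\,\mathrm dm\\
&\ge\int\omega\,\mathrm dm\int(\xi-\theta)^2\omega\,\mathrm dm\ge\Big(\int|\xi-\theta|\,\omega\,\mathrm dm\Big)^2.
\end{align*}
The right-continuous version of $q=G-\theta\varphi'$ has $Dq=(\xi-\theta)m$. By Fubini's theorem, $\|g\|_h\le\E|q(Z)-q(z_0)|\le\int|\xi-\theta|\,\omega\,\mathrm dm$.
\end{proof}

\begin{exm}[Binomial distribution]
For $X\sim\mathrm{Bin}(n,\vartheta)$ and $h=\mathrm{Id}$, \eqref{eq:1d} gives
\[
\Var[g(X)]+\inf_{\alpha,\theta}\big(\E|g(X)-\alpha-\theta X|\big)^2\le(1-\vartheta)\,\E[X(\Delta^{-1}g(X))^2].
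\]
For $n=2$, $\vartheta=1/2$ and $g(x)=|x-1|$ this is the equality $\frac14+\frac14=\frac12$.
\end{exm}

\section{About the weights and the constants}\label{sec:weights}

\subsection{Score function and stability of the Brascamp--Lieb inequality}

If $X\sim e^{-V}$ and $h=\nabla V$, the moment map is $V$ itself. Theorem \ref{thm:var}, Example \ref{ex:smooth} and \eqref{eq:wmean} give the following.

\begin{cor}[Brascamp--Lieb inequality with remainder]\label{cor:BL}
Let $X\sim e^{-V}$ with $V\in C^2(\R^d)$ and $\nabla^2V\succ0$. Let $g$ be locally Lipschitz with a finite right hand side in \eqref{eq:BL}, and let $\mathcal D$ be the deficit in \eqref{eq:BL}. Put $\theta=\Cov[g(X),X]$ and $\alpha=\E[g(X)]-\Cov[g(X),V(X)]$. Then
\[
\mathcal D\ge\E\left[\frac{(g(X)-\alpha-\theta\cdot\nabla V(X))^2}{1+\E[V(X)]-V(X)+\nabla V(X)\cdot(X-\E[X])}\right]\ge\frac{\big(\E|g(X)-\alpha-\theta\cdot\nabla V(X)|\big)^2}{d+1}.
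\]
\end{cor}

Replacing $\alpha$ by $\E[g(X)]$ at most doubles the $L^1$ norm. So the explicit extremal function considered in \cite{CE,BQR} lies within $2\sqrt{(d+1)\mathcal D}$ of $g$ in $L^1$, for every $V$.

\subsection{Stein kernel and a strengthened Cacoullos bound}

For $h=\mathrm{Id}$ and a log-concave target, both the weight $w$ and the dimension can be removed. Bounds of the following form are given for the integrated Pearson family in \cite{AP}.

\begin{thm}[Log-concave targets]\label{thm:lc}
Let $X$ have a log-concave density $p$ on $\R^d$ and covariance matrix $\Sigma$. There is a field $\tau\in L^2(p)$ of positive semidefinite matrices such that every Lipschitz $g$ satisfies $\Cov[g(X),X]=\E[\tau\nabla g]$ and
\begin{equation}\label{eq:lc}
L(g)\le\Var[g(X)]\le(2\sqrt2-2)\,U(g)+(3-2\sqrt2)\,L(g),
\end{equation}
where $L(g)=\E[\tau\nabla g]^T\Sigma^{-1}\E[\tau\nabla g]$ and $U(g)=\E[\nabla g^T\tau\nabla g]$. For regular $p$ it is the kernel of Example \ref{ex:smooth}, and for $d=1$ it is the usual Stein kernel.
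\end{thm}

\begin{proof}
Suppose first that $p$ is regular and centered. By Lemma \ref{lem:range}, the inequalities $4\|\cA_2u\|^2\ge\langle u,\cA_2u\rangle\ge0$ of \eqref{eq:quarter} hold on the whole domain of $\cA_2$. Its spectrum therefore lies in $\{0\}\cup[1/4,\infty)$. Since $\cA\ge0$, the spectrum of $\cA$ lies in $\{0,1\}\cup[\lambda,\infty)$ with $\lambda=(1+\sqrt2)/2$. The spectral subspace of $\{0,1\}$ is the space of affine functions.

Write $g=g_0+g^\perp$ with $g_0$ affine and $g^\perp$ orthogonal to this space. The Stein identity gives
\[
\Var[g_0]=U(g_0)=L(g),\qquad U(g)=L(g)+U(g^\perp).
\]
As $\tau$ is bounded, Lipschitz functions lie in the form domain of $\cA$. Hence
\[
U(g)-L(g)\ge\lambda\,\E[(g^\perp)^2]=\lambda\,(\Var[g(X)]-L(g))\ge0,
\]
which is \eqref{eq:lc}.

In general, convolve $p$ with the $\mathcal N(0,I/n)$ density, multiply by $e^{-|x|^2/n}$ and normalise. This gives regular densities $p_n$ which converge to $p$ in $L^1((1+|x|^2)\mathrm dx)$. By Lemma \ref{lem:kernel} their kernels $\tau_n$ are such that $\tau_n\sqrt{p_n}$ is bounded in $L^2(\mathrm dx)$. Let $\sigma$ be a weak limit along a subsequence, and set $\tau=\sigma/\sqrt p$ on $\{p>0\}$. Since $\sqrt{p_n}\to\sqrt p$ in $L^2$, we have $\int b\,\tau_np_n\to\int b\,\tau p$ for all bounded measurable $b$. Both the Stein identity and \eqref{eq:lc} pass to the limit. For $d=1$ the Stein identity determines $\tau$.
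\end{proof}

\subsection{Optimality of the constants}

Let $C_d$ be the smallest constant such that $\|g\|_h^2\le C_d\,(\cE_h(g)-\Var[g(X)])$ for all $(X,h)$ satisfying Assumption A and all $g$ of finite energy.

\begin{thm}\label{thm:sharp}
For every $d$, the remainder in \eqref{eq:main} cannot be multiplied by a constant larger than $1$. Moreover
\[
C_1=1,\qquad d\le C_d\le d+1,\qquad C_d=d+1-O(1/d).
\]
\end{thm}

\begin{proof}
The upper bounds are Theorem \ref{thm:cov} and Proposition \ref{prop:1d}. All lower bounds come from one step of a lazy random walk on $\mathbb Z^d$.

Let $a>0$, let $T$ be a standard exponential variable, and put $N(a)=\E[(a+T)^d]$. The function
\[
\varphi(z)=(\|z\|_\infty-a)^++\log(2^dN(a))
\]
is the moment map of the vector $X$ which equals $0$ with probability $1-\pi=a^d/N(a)$ and is otherwise uniform on $\{\pm e_1,\dots,\pm e_d\}$. Take $h=\mathrm{Id}$ and $g(x)=\mathbb I[x\ne0]$. Example \ref{ex:discrete} gives $\cE_h(g)=(1-\pi)d/a$. Since $N'=N-a^d$, we have $\pi=(\log N)'$, and the deficit is
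\begin{equation}\label{eq:lazy}
\mathcal D=(1-\pi)(d/a-\pi)=-(\log N)''\le\pi^2/d.
\end{equation}
The inequality holds because $N^{1/d}=\|a+T\|_{L^d}$ is convex in $a$. By symmetry $\theta=0$ is optimal in $\|g\|_h$, so $\|g\|_h=\pi$ whenever $\pi\le1/2$. Thus $C_d\ge d$.

Next let $a\to\infty$, so that $\pi a\to d$. The identity $\E[Z\cdot\nabla\varphi(Z)]=d$ shows that $b:=\E[(\|Z\|_\infty-a)^+]=d-\pi a\to0$. Here $\Pi G$ is the constant $\pi-(1-\pi)b$, which tends to $0$, and $w=1+b+a$ on $\{G=1\}$. Hence $R_h(g)\ge(1-o(1))\pi/a\ge(1-o(1))\mathcal D$ by \eqref{eq:lazy}. This proves the first assertion.

Finally choose $a$ so that $\pi=1/2$. Then $q=d/a$ solves $\E[(1+qT/d)^d]=2$, and \eqref{eq:lazy} gives $0<2q-1\le1/d$ and $C_d\ge1/(2q-1)$. Uniformly in $x\ge0$,
\[
\Big(1+\frac xd\Big)^d=e^x\Big(1-\frac{x^2}{2d}+\frac{x^3}{3d^2}+\frac{x^4}{8d^2}+O\Big(\frac{x^4+x^6}{d^3}\Big)\Big).
\]
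Put $r=q/(1-q)=1+O(1/d)$. Since $\E[(qT)^je^{qT}]=j!\,r^j(1+r)$, the equation for $q$ becomes
\[
\frac2{1+r}=1-\frac{r^2}d+\frac{2r^3+3r^4}{d^2}+O(d^{-3}).
\]
It follows that $r=1+2/d+O(d^{-3})$, and so $1/(2q-1)=(r+1)/(r-1)=d+1+O(1/d)$.
\end{proof}

\begin{rmk}
The lower bounds on $C_d$ also hold for the constant in \eqref{eq:MR} over smooth potentials. Indeed, apply the approximation \eqref{eq:approx} to the example above, with $K$ a large centered cube. The resulting pairs are even and $0\le G_n\le1$, so the variances and the $L^1$ distances converge, while the energies are controlled by \eqref{eq:limsup}.
\end{rmk}

\begin{rmk}
Two constants are not determined here. We do not know the exact value of $C_d$ for fixed $d\ge2$. Nor do we know the best coefficient of $U$ in \eqref{eq:lc}. It is at most $2\sqrt2-2\approx0.83$ and at least $5/8$: for the Laplace law $\tau(x)=1+|x|$, and truncations of $g(x)=x^2$ give $L=0$, $\Var\to20$ and $U\to32$.
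\end{rmk}

\appendix
\section{Proofs from Sections \ref{sec:second} and \ref{sec:cov}}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
We adapt the argument given for even $V$ in \cite{OAI}. Let $W_R$ be $W$ conditioned on $\{|W|<R\}$ and recentered. It has density $e^{-V_R}$ on a ball, where $\nabla^2V_R\succeq\varepsilon I$ and $V_R\to V$ locally uniformly. We use three known facts about its moment map $\psi_R$.
\begin{itemize}
\item It is smooth on $\R^N$, its gradient is a diffeomorphism onto the ball, and $\det\nabla^2\psi_R=\exp(V_R(\nabla\psi_R)-\psi_R)$ \cite[Theorem 1.1]{BB}.
\item $\nabla^2\psi_R\preceq(4/\varepsilon)I$ \cite[Proposition 3.1 and Remark 3.5]{Kl}.
\item $\int(\theta^T\nabla^2\psi_R\,\theta)^2e^{-\psi_R}\le c_0\Var[\theta\cdot W_R]^2$ with $c_0$ universal (\cite{Kl}; see \cite[Proposition 3.2]{F}).
\end{itemize}
Translate $\psi_R$ so that its minimum is at $0$. By convexity, for all $y,z$,
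\[
(\nabla\psi_R(z)\cdot y)^+\le\psi_R(y)-\psi_R(0)+z\cdot\nabla\psi_R(z).
\]
Integrate in $z$ against $e^{-\psi_R}$ and use the Hessian bound. For large $R$ this gives
\[
c|y|-N\le\psi_R(y)-\psi_R(0)\le2|y|^2/\varepsilon,
\]
with $c>0$ independent of $R$. Since $\int e^{-\psi_R}=1$, the numbers $\psi_R(0)$ are bounded. Along a subsequence, therefore, $\psi_R\to\psi$ in $C^1_{\rm loc}$ and $e^{-\psi_R}\to e^{-\psi}$ in $L^1$. The map $\nabla\psi$ pushes $e^{-\psi}$ forward to $e^{-V}$.

The determinant equation and the upper bound give a locally uniform positive lower bound on $\nabla^2\psi_R$. So $\psi$ is a strictly convex Alexandrov solution of $\det\nabla^2\psi=\exp(V(\nabla\psi)-\psi)$, and the right hand side is positive and locally Lipschitz. By the interior $C^{2,\alpha}$ estimate of \cite{Caf} and Schauder theory, $\psi$ is smooth, with $0\prec\nabla^2\psi\preceq(4/\varepsilon)I$. The range of $\nabla\psi$ is dense, so the Legendre transform of $\psi$ is finite everywhere. Hence $\nabla\psi$ is onto, and it is a diffeomorphism of $\R^N$.

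Set $\tau=\nabla^2\psi\circ(\nabla\psi)^{-1}$. Then $C_{ijk}=\psi_{ijk}\circ(\nabla\psi)^{-1}$ is symmetric. For $g\in C_c^\infty$ we have $\int\psi_i\,g(\nabla\psi)e^{-\psi}=\int\psi_{ij}\,g_j(\nabla\psi)e^{-\psi}$, which says that $\delta_j\tau_{ij}=x_i$. The $L^2$ bound passes to the limit by weak lower semicontinuity.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:var}]
Let $\varphi$ be arbitrary and $\cE_\varphi(G)<\infty$. Let $\gamma$ be the measure $\xi^TH\xi\,m$ on $\Omega$. Fix a convex body $K\subset\Omega$, write $K_r$ for its closed $r$-neighbourhood, and choose $r>0$ with $K_{3r}\subset\Omega$. Let $\tilde\varphi$ be a Lipschitz convex function on $\R^d$ which equals $\varphi$ on $K_{2r}$. With $\zeta_n$ a standard even mollifier of radius $1/n<r$, put
\begin{equation}\label{eq:approx}
\varphi_n=\big(\tilde\varphi+n\dist(\cdot,K)\big)*\zeta_n+\frac{|z|^2}n,\qquad G_n=(G\,\mathbb I_{K_{2r}})*\zeta_n.
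\end{equation}
After normalising $e^{-\varphi_n}$, the case already proved applies to this pair. By Jensen's inequality $\varphi_n\ge\tilde\varphi+n\dist(\cdot,K)$, and for large $n$ this is at least $|z|$ minus a fixed constant.

We first bound the energies. On $K_r$, for every $a\in\R^d$,
\[
2a\cdot\nabla G_n-a^T\nabla^2\varphi_n\,a\le\big((2a^TH\xi-a^THa)\,m\big)*\zeta_n\le\gamma*\zeta_n.
\]
Maximising over $a$ shows that $e_n:=\nabla G_n^T(\nabla^2\varphi_n)^{-1}\nabla G_n\le\gamma*\zeta_n$ on $K_r$. On $K_{3r}\setminus K_r$ we have $e_n\le n|\nabla G_n|^2=O(n^{2d+3})$ and $e^{-\varphi_n}=O(e^{-nr})$. Outside $K_{3r}$, $e_n$ vanishes. Since $\varphi$ is uniformly continuous on $K_{2r}$,
\begin{equation}\label{eq:limsup}
\limsup_n\int e_n\,e^{-\varphi_n}\,\mathrm dz\le\int_\Omega e^{-\varphi}\,\mathrm d\gamma=\cE_\varphi(G).
\end{equation}

Next, $(\varphi_n,\nabla\varphi_n,G_n)\to(\varphi,\nabla\varphi,G)$ almost everywhere on $K$, while $\varphi_n\to\infty$ off $K$ and $G_n$ converges in $L^1(\mathrm dz)$. The functions $(1+|z|+|\varphi_n|)e^{-\varphi_n}$ have a common bounded integrable majorant. So the expectations which enter \eqref{eq:w} and \eqref{eq:Pi} converge to those for $Z$ conditioned on $K$. We mark the conditioned quantities by a subscript $K$. Fatou's lemma on $K$ gives
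\[
\Var_K[G]+\E_K\left[\frac{(G-\Pi_KG)^2}{w_K}\right]\le\frac{\cE_\varphi(G)}{\PP(Z\in K)}.
\]
Finally let $K\uparrow\Omega$. Writing the variance as $\frac12\E_K[(G(Z)-G(Z'))^2]$ with $Z'$ an independent copy, monotone convergence shows that $G\in L^2(e^{-\varphi})$. Then $\Pi_KG\to\Pi G$ and $w_K\to w$ almost everywhere on $\Omega$, by dominated convergence. A second application of Fatou's lemma gives \eqref{eq:main}.
\end{proof}

\end{document}
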